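\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Fujita dichotomy\\ for the heat exchanger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tr\'eton found the Fujita exponent of two semi-linear heat equations which have
different diffusion rates and exchange mass linearly. We give a short proof of
his theorem. Blow-up follows from one scalar differential inequality, satisfied
by the minimum of two weighted masses. The same inequality gives blow-up at the
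critical exponent, which the original theorem does not cover. Global existence
follows from an energy identity and an explicit super-solution.
\end{abstract}

\noindent\textbf{MSC2020:} 35K40, 35B44, 35B33.

\tableofcontents

\section{Introduction}\label{S1}

This note concerns the Cauchy problem
\begin{equation}\label{SYS}
\left\{\begin{array}{lll}
\partial_t u=c\Delta u-\mu u+\nu v+u^{1+p},&\quad t>0,&x\in\R^N,\\
\partial_t v=d\Delta v+\mu u-\nu v+\kappa v^{1+q},&\quad t>0,&x\in\R^N,\\
(u,v)|_{t=0}=(u_0,v_0),&&x\in\R^N,
\end{array}\right.
\end{equation}
where $N\geq1$, $c,d,\mu,\nu,p,q>0$ and $\kappa\in\{0,1\}$. Throughout, $u_0$
and $v_0$ are non-negative elements of $L^1(\R^N)\cap L^\infty(\R^N)$.

We take for granted the same classical local theory as \cite{Treton}; see
\cite{WeisslerLocal,Friedman,FifeTang}. Namely, \eqref{SYS} has a unique
solution on a maximal interval $[0,T)$. It is classical for $t>0$, and its
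components are non-negative and lie in
\[
C\big([0,T),L^1(\R^N)\big)\cap C^1\big((0,T),L^1(\R^N)\cap L^\infty(\R^N)\big).
\]
Either $T=\infty$ and the solution is \emph{global}, or $T<\infty$ and it
\emph{blows up}, that is, $\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\to\infty$ as
$t\to T$. Finally, for \eqref{SYS} and for its linear part, a bounded
super-solution which starts above the datum stays above the solution. No other
result on parabolic equations is used in the proofs.

\medskip

For the single equation $\partial_tu=\Delta u+u^{1+p}$, Fujita \cite{Fujita}
proved that all positive solutions blow up if $p<2/N$, and that small ones are
global if $p>2/N$. Blow-up at $p=2/N$ was established later
\cite{Hayakawa,KST,Weissler}. The usual proofs need an extra step at this
exponent, which shows either that the mass of a global solution becomes large
or that $u^{1+p}$ is integrable in space and time; see \cite{MP,QS}. Other
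approaches to the critical case use an energy in self-similar variables
\cite{Kavian} or a differential inequality in the radius of a cut-off
\cite{IS}. Systems coupled through their reaction terms were treated by
Escobedo and Herrero \cite{EH} and, for unequal diffusion rates, by Fila,
Levine and Uda \cite{FLU}.

In \eqref{SYS} the coupling lies instead in the linear part,
\begin{equation}\label{LIN}
\left\{\begin{array}{lll}
\partial_t\bu=c\Delta\bu-\mu\bu+\nu\bv,&\quad t>0,&x\in\R^N,\\
\partial_t\bv=d\Delta\bv+\mu\bu-\nu\bv,&\quad t>0,&x\in\R^N,
\end{array}\right.
\end{equation}
called the \emph{heat exchanger}. Tr\'eton \cite{Treton} introduced \eqref{SYS}
and proved that the threshold is again $2/N$. For global existence, he
diagonalizes \eqref{LIN} in Fourier variables, estimates low and high
frequencies separately, and multiplies the linear solution by a function of
time to get a super-solution. For blow-up below the threshold, he averages both
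equations against a Gaussian, in the manner of Kaplan \cite{Kaplan}. He then
compares the averages with a planar ODE system, constructs an invariant region
of its phase plane, shows that orbits in this region blow up, and places the
datum inside it. More recently, Liu \cite{Liu} studied a non-local version of
\eqref{SYS} and obtained lower bounds on the lifespan at and below the
threshold.

\medskip

From \cite{Treton} we keep the Fourier transform, the product form of the
super-solution, and the idea of averaging both equations against one weight. We
make three changes.
\begin{itemize}
\item If $U$ and $V$ are the weighted masses of $u$ and $v$, then
$\min\big(U,\frac{\nu}{\mu+\nu}(U+V)\big)$ satisfies a scalar Bernoulli
inequality. This replaces the whole phase plane analysis.
\item The weight is $\exp\big(-\eps^2|x|^4/(1+t)^2\big)$. With this choice the
critical and subcritical exponents are handled by the same computation.
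\item The decay of solutions to \eqref{LIN} is read from one energy identity,
with no eigenvalues and no frequency splitting. One explicit super-solution
then serves for both values of $\kappa$.
\end{itemize}
The identity is an instance of the standard energy method in Fourier space
\cite{UKS}. The weight is a function of the self-similar variable used in
\cite{Kavian}, and plays a role like that of the flat cut-offs in the test
function method \cite{MP}. We do not know of an earlier use of this weight or
of the minimum for this purpose, nor of an earlier proof of critical blow-up
for \eqref{SYS} with $c\neq d$.

Section~\ref{S2} contains the statements. The linear estimate is proved in
Section~\ref{S3} and applied to global existence in Section~\ref{S4}. Blow-up
is proved in Section~\ref{S5}, which is independent of Sections~\ref{S3}
and~\ref{S4}.

\section{Notations and main results}\label{S2}

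We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$ and
$\hat f(\xi)=\int_{\R^N}f(x)e^{-i\xi\cdot x}\,dx$, so that
\begin{equation}\label{FOURIER}
\|\hat f\|_\infty\leq\|f\|_1
\qquad\text{and}\qquad
\|f\|_\infty\leq(2\pi)^{-N}\|\hat f\|_1.
\end{equation}
The pair $(\bu,\bv)$ is the solution to \eqref{LIN} with datum $(u_0,v_0)$. The
size of the datum and the relevant exponent are
\[
m:=\|u_0\|_1+\|v_0\|_1+\|u_0\|_\infty+\|v_0\|_\infty,
\qquad
p_*:=\begin{cases}p&\text{if }\kappa=0,\\ \min(p,q)&\text{if }\kappa=1.\end{cases}
\]

\subsection{The linear problem}

We need only one fact about \eqref{LIN}. It is the decay estimate of
\cite{Treton}, under a weaker assumption on the datum.

\begin{proposition}[Linear decay]\label{PROP}
There is $\ell>0$, depending only on $N,c,d,\mu,\nu$, such that
\[
0\leq\bu(t,x),\,\bv(t,x)\leq\frac{\ell m}{(1+t)^{N/2}}
\qquad\text{for all }t>0,\ x\in\R^N.
\]
\end{proposition}

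\subsection{The semi-linear problem}

\begin{theorem}[Possible global existence]\label{TH_GLOBAL}
Assume $p_*>2/N$. There is $m_0>0$, depending only on
$N,c,d,\mu,\nu,p,q,\kappa$, such that if $m<m_0$, then the solution to
\eqref{SYS} is global and
\begin{equation}\label{DECAY}
\|u(t)\|_\infty,\ \|v(t)\|_\infty\leq\frac{m/m_0}{(1+t)^{N/2}}
\qquad\text{for all }t>0.
\end{equation}
\end{theorem}

\begin{theorem}[Systematic blow-up]\label{TH_BU}
Assume $p_*\leq2/N$. If $(u_0,v_0)\neq(0,0)$, then the solution to \eqref{SYS}
blows up in finite time.
\end{theorem}

\begin{remark}[on Theorems \ref{TH_GLOBAL} and \ref{TH_BU}]
These statements contain the two main theorems of \cite{Treton}. There, blow-up
is proved for $p_*<2/N$. Global existence and decay are proved when
$\|u_0\|_1+\|v_0\|_1+\|\hat u_0\|_1+\|\hat v_0\|_1$ is small, and this quantity
is at least $m$ by \eqref{FOURIER}.
\end{remark}

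\section{Decay for the heat exchanger system}\label{S3}

If the two components are given the weights $\mu$ and $\nu$, the exchange terms
combine into a square with a favorable sign. Each frequency is therefore damped
at least as fast as by the slower of the two diffusions.

\begin{proof}[Proof of Proposition \ref{PROP}]
Let $a:=\min(c,d)$, $\rho:=\max(\mu/\nu,\nu/\mu)$ and
$E:=\mu|\hat\bu|^2+\nu|\hat\bv|^2$. The Fourier transform of \eqref{LIN} is
\begin{equation}\label{LINHAT}
\partial_t\hat\bu=-c|\xi|^2\hat\bu-(\mu\hat\bu-\nu\hat\bv),
\qquad
\partial_t\hat\bv=-d|\xi|^2\hat\bv+(\mu\hat\bu-\nu\hat\bv).
\end{equation}
Hence
\[
\partial_tE=-2|\xi|^2\big(c\mu|\hat\bu|^2+d\nu|\hat\bv|^2\big)
-2|\mu\hat\bu-\nu\hat\bv|^2\leq-2a|\xi|^2E.
\]
Since $E(0,\xi)\leq\max(\mu,\nu)m^2$ and $\rho\geq1$, both $|\hat\bu|$ and
$|\hat\bv|$ are at most $\rho m\,e^{-at|\xi|^2}$. By \eqref{FOURIER},
\[
|\bu|,\,|\bv|\leq\rho m\,(4\pi at)^{-N/2}.
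\]
Moreover, the constant pairs $(0,0)$ and $\frac{m}{\min(\mu,\nu)}(\nu,\mu)$
solve \eqref{LIN} and enclose the datum, so $0\leq\bu,\bv\leq\rho m$. Together,
the two bounds give the claim with $\ell:=\rho\,(1+\frac1{4\pi a})^{N/2}$.
\end{proof}

\begin{remark}[on the linear asymptotics]
Tr\'eton derives the decay from a theorem saying that $(\bu,\bv)$ is
exponentially close to a solution of two uncoupled equations. We do not use
that theorem. For completeness, here is his computation in matrix form. Assume
$\hat u_0,\hat v_0\in L^1(\R^N)$ and set
\[
h:=\tfrac{c+d}2|\xi|^2+\tfrac{\mu+\nu}2,\qquad
r:=\tfrac{c-d}2|\xi|^2+\tfrac{\mu-\nu}2,\qquad
s:=r^2+\mu\nu,\qquad
B:=\begin{pmatrix}-r&\nu\\ \mu&r\end{pmatrix}.
\]
The matrix of \eqref{LINHAT} is $B-hI$, and $B^2=sI$. Thus
\[
\begin{pmatrix}\hat\bu\\ \hat\bv\end{pmatrix}
=e^{t(\sqrt s-h)}\,\Pi_+\begin{pmatrix}\hat u_0\\ \hat v_0\end{pmatrix}
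+e^{-t(\sqrt s+h)}\,\Pi_-\begin{pmatrix}\hat u_0\\ \hat v_0\end{pmatrix},
\qquad \Pi_\pm:=\frac12\Big(I\pm\frac B{\sqrt s}\Big).
\]
The first term is the transform of a pair $(\bu_\infty,\bv_\infty)$ whose
components each solve $\partial_tw=\mathcal Lw$, where $\mathcal L$ has symbol
$\sqrt s-h$. Since $\sqrt s\geq\max(|r|,\sqrt{\mu\nu})$, the entries of
$\Pi_\pm$ are at most $\rho$ in modulus, and \eqref{FOURIER} applied to the
second term gives
\[
\|\bu(t)-\bu_\infty(t)\|_\infty,\ \|\bv(t)-\bv_\infty(t)\|_\infty
\leq\rho\,\frac{\|u_0\|_1+\|v_0\|_1}{(2\pi(c+d)t)^{N/2}}\,
e^{-t(\sqrt\mu+\sqrt\nu)^2/2}.
\]
\end{remark}

\section{Possible global existence}\label{S4}

On functions smaller than $(1+t)^{-N/2}$, the reactions are dominated by a
linear term whose coefficient is integrable in time. A bounded integrating
factor therefore turns $(\bu,\bv)$ into a super-solution.

\begin{proof}[Proof of Theorem \ref{TH_GLOBAL}]
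Let $\gamma:=Np_*/2>1$ and define
\[
F(t):=\exp\Big(\int_0^t\frac{d\sigma}{(1+\sigma)^{\gamma}}\Big)\leq e^{1/(\gamma-1)},
\qquad
m_0:=\frac{e^{-1/(\gamma-1)}}{\ell},
\qquad
(\bar u,\bar v):=(F\bu,F\bv).
\]
By Proposition~\ref{PROP},
\begin{equation}\label{SUPER}
0\leq\bar u,\,\bar v\leq\frac{m/m_0}{(1+t)^{N/2}}.
\end{equation}
If $m<m_0$, then $\bar u^{p}$ and $\kappa\bar v^{q}$ are thus at most
$(1+t)^{-\gamma}=F'/F$. Consequently
\begin{align*}
\partial_t\bar u-c\Delta\bar u+\mu\bar u-\nu\bar v&=(F'/F)\,\bar u\geq\bar u^{1+p},\\
\partial_t\bar v-d\Delta\bar v-\mu\bar u+\nu\bar v&=(F'/F)\,\bar v\geq\kappa\bar v^{1+q}.
\end{align*}
As $F(0)=1$, comparison gives $u\leq\bar u$ and $v\leq\bar v$ on $(0,T)$. Now
\eqref{SUPER} rules out blow-up and yields \eqref{DECAY}.
\end{proof}

\section{Systematic blow-up}\label{S5}

The difficulty is that the loss $-\mu u$ is much larger than the source
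$u^{1+p}$ when $u$ is small. We get around it with an alternative. If $u$
carries at most the fraction $\theta:=\nu/(\mu+\nu)$ of the total weighted
mass, then the exchange works in its favor, and we use the first equation
alone. Otherwise we add the two equations: the exchange cancels, and the source
controls a power of the total weighted mass. A minimum records both cases at
once.

\begin{proof}[Proof of Theorem \ref{TH_BU}]
Suppose that $T=\infty$. We may assume $p\leq2/N$, because for $\kappa=1$ the
system is unchanged when $(u,c,\mu,p)$ and $(v,d,\nu,q)$ are swapped. After a
shift in time we may also assume $u_0\neq0$. Indeed, if $u$ vanished at all
times, then so would $v$ by the first equation, and the datum would be trivial.

\medskip
\noindent\textbullet\ \textit{The weight.}
For $0<\eps\leq1$, set
\[
\tau:=1+t,\qquad y:=|x|^2/\tau,\qquad \Phi(t,x):=e^{-\eps^2y^2},
\qquad b:=(N+2)\max(c,d).
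\]
We have $\partial_t\Phi=2\eps^2y^2\Phi/\tau$. From
$\Delta e^{-g}\geq-e^{-g}\Delta g$ and $\Delta|x|^4=4(N+2)|x|^2$ we also get
$\Delta\Phi\geq-4(N+2)\eps^2y\,\Phi/\tau$. So, for $D\in\{c,d\}$,
\begin{equation}\label{WEIGHT}
\partial_t\Phi+D\Delta\Phi\geq\frac{2\eps^2}{\tau}(y^2-2by)\,\Phi
\geq-\frac{\delta}{\tau}\,\Phi,
\qquad\text{where }\delta:=2b^2\eps^2.
\end{equation}
Define
\[
U(t):=\int_{\R^N}u\,\Phi\,dx,\qquad V(t):=\int_{\R^N}v\,\Phi\,dx.
\]
The integral of $\Phi$ over $\R^N$ is $\omega(\tau/\eps)^{N/2}$, with
$\omega:=\int_{\R^N}e^{-|z|^4}dz$. Since $\eps/\tau\leq1$ and $Np/2\leq1$,
Jensen's inequality gives
\begin{equation}\label{JENSEN}
\theta\int_{\R^N}u^{1+p}\,\Phi\,dx
\geq\frac{\theta}{\omega^{p}}\Big(\frac\eps\tau\Big)^{Np/2}U^{1+p}
\geq\frac{\beta}{\tau}\,U^{1+p},
\qquad\text{where }\beta:=\frac{\theta\eps}{\omega^{p}}.
\end{equation}

\medskip
\noindent\textbullet\ \textit{The minimum.}
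The functions $U$ and $V$ are continuous on $[0,\infty)$ and $C^1$ on
$(0,\infty)$. We differentiate them and move the Laplacian onto $\Phi$. This is
allowed because, at each $t>0$, $\Phi$ is a Schwartz function while $u$, $v$
and, by \eqref{SYS}, $\Delta u$, $\Delta v$ are bounded. By \eqref{WEIGHT},
\[
U'\geq-\frac\delta\tau U+(\nu V-\mu U)+\int_{\R^N}u^{1+p}\,\Phi\,dx,
\qquad
V'\geq-\frac\delta\tau V-(\nu V-\mu U).
\]
Let $S:=\theta(U+V)$, so that $\nu V-\mu U=(\mu+\nu)(S-U)$. Using
\eqref{JENSEN} and $\theta<1$, we obtain
\begin{align}
U'&\geq\frac{\beta U^{1+p}-\delta U}{\tau}+(\mu+\nu)(S-U),\label{EQ_U}\\
S'&\geq\frac{\beta U^{1+p}-\delta S}{\tau}.\label{EQ_S}
\end{align}
The function $W:=\min(U,S)$ is continuous on $[0,\infty)$ and locally Lipschitz
on $(0,\infty)$. Wherever it is differentiable, its derivative equals that of
any function attaining the minimum. If $W=U$, then $S-U\geq0$ and we use
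\eqref{EQ_U}. If $W=S$, then $U\geq W$ and we use \eqref{EQ_S}. In both cases,
\begin{equation}\label{BERNOULLI}
\tau W'\geq\beta W^{1+p}-\delta W\qquad\text{for almost every }t>0.
\end{equation}

\medskip
\noindent\textbullet\ \textit{Conclusion.}
Note that $W(0)\geq\theta U(0)>0$. By \eqref{BERNOULLI}, the function
$Z:=\tau^\delta W$ satisfies $Z'\geq\beta\tau^{-1-p\delta}Z^{1+p}$ almost
everywhere. It is thus non-decreasing and positive, and integrating $(Z^{-p})'$
gives
\[
0<Z(t)^{-p}\leq W(0)^{-p}-\frac\beta\delta\big(1-\tau^{-p\delta}\big).
\]
Letting $t\to\infty$, we find $W(0)^p\leq\delta/\beta$. Therefore
\[
\Big(\theta\int_{\R^N}u_0(x)\,e^{-\eps^2|x|^4}dx\Big)^{p}
\leq\frac{2b^2\omega^p}{\theta}\,\eps
\qquad\text{for all }\eps\in(0,1].
\]
Letting $\eps\to0$ gives $\|u_0\|_1=0$, a contradiction.
\end{proof}

\begin{remark}[on the fourth power]
At $p=2/N$ the gain $\beta$ is of order $\eps$. For the Gaussian $e^{-\eps y}$,
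the loss $\delta$ would also be of order $\eps$, because of its curvature at
$x=0$. The weight $e^{-\eps^2y^2}$ has the same width but is flat at the
origin, and away from the origin its spreading compensates for its curvature.
This is why the loss in \eqref{WEIGHT} is only of order $\eps^2$.
\end{remark}

\end{document}
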